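\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rs}{R_T^{\mathrm{sto}}}
\newcommand{\Ra}{R_T^{\mathrm{adv}}}
\newcommand{\bt}{\bar\theta}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\title{The price of information in partial monitoring\\ with infinitely many actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Partial monitoring games with finitely many actions fall into four classes, with minimax regret of order $0$, $T^{1/2}$, $T^{2/3}$ or $T$. We classify games with an arbitrary compact set of actions, for linear Gaussian feedback and for finitely many outcomes. Their difficulty is given by an explicit ratio $\kappa(T)$ of regret to information, which involves only two parameters and one action. In dimension $d$, the stochastic and the adversarial minimax regrets are both equal to $\kappa(T)$ up to a factor polynomial in $d$ and $\log T$. For stochastic linear games with a symmetric parameter set, an algorithm based on gap-weighted optimal design reduces this factor to $O(d)$, which is optimal. In this setting, the rates other than $0$ and $T$ are exactly the functions $f$ such that $f(T)/T^{1/2}$ is non-decreasing and $f(T)/T^{2/3}$ is non-increasing. In general, the possible exponents form the set $[0,2/3]\cup\{1\}$, and the exponent of a semialgebraic game is rational.
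\end{abstract}

\section{Introduction}

In many sequential decision problems, the feedback differs from the reward. A seller sees whether a customer buys, but not what the customer was willing to pay. A forecaster may have to purchase the labels on which it is evaluated. Partial monitoring \cite{Rus} is the standard model for these situations, and its central result is a classification of finite games according to their minimax regret \cite{Bartok,Cleaning,KLK20}.

Actions such as forecasts, allocations or sensing efforts are often continuous. The classification then fails, because the regret depends on finer features of the game, such as curvature \cite{KLK20}. This paper determines what replaces it.

\paragraph{Partial monitoring problem} A game consists of a compact convex set of parameters $\Theta\subset\R^d$ and a compact set of actions $\cA\subset\R^d\times\R^{m\times d}$, both non-empty and known to the player. We write $a=(\phi_a,M_a)$. The environment fixes $\theta_1,\dots,\theta_T\in\Theta$ in advance. At round $t$, the player chooses $a_t\in\cA$, earns the unobserved reward $\phi_{a_t}^\top\theta_t$, and observes a signal $y_t$. We consider the two usual feedback models.
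\begin{itemize}
\item In a \emph{linear game}, $y_t=M_{a_t}\theta_t+\xi_t$, where the $\xi_t$ are independent standard Gaussian vectors.
\item In a \emph{finite-outcome game}, $\Theta$ is the simplex of distributions on $d$ outcomes, the columns of $M_a$ are probability vectors, and $y_t\in\{1,\dots,m\}$ is drawn from $M_{a_t}\theta_t$.
\end{itemize}
The regret is
\[
R_T=\max_{a\in\cA}\E\Big[\sum_{t\le T}(\phi_a-\phi_{a_t})^\top\theta_t\Big].
\]
We denote by $\Ra$ its minimax value over all sequences, and by $\Rs\le\Ra$ its minimax value over constant sequences $\theta_t=\theta^*$.

\paragraph{Preliminary discussion} Our starting point is the $\Delta$-optimal design of Gaucher, Carpentier and Giraud \cite{GCG}. To estimate the bias in a linear bandit with unfair evaluations, they minimize the regret of the experiment, and they observe that this amounts to a classical design problem for features divided by the square root of the gaps. By Elfving's theorem \cite{Elfving}, if the gaps $\Delta(a)$ are positive and the signals are scalar, the smallest regret at which $c^\top\theta$ can be estimated with unit variance is
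\[
\max_{v:\,c^\top v=1}\ \min_{a}\ \frac{\Delta(a)}{(M_av)^2}.
\]
Thus one direction and one action certify the cost of the best design. In a general game there is no distinguished functional $c$ to estimate, so we let the environment choose the direction as well.

Let $h(\theta)=\max_a\phi_a^\top\theta$, and let $\Delta_\theta(a)=h(\theta)-\phi_a^\top\theta$ be the gap of $a$. We measure information by
\[
I_a(\theta,\theta')=\|M_a\theta-M_a\theta'\|^2\quad\text{(linear games)},\qquad
I_a(\theta,\theta')=\big\|\sqrt{M_a\theta}-\sqrt{M_a\theta'}\big\|^2\quad\text{(finite-outcome games)},
\]
where square roots are taken coordinatewise.

\begin{defi}[Two-point price] For a real number $n>0$, let
\[
\kappa(n)=\max_{\theta,\theta'\in\Theta}\ \min_{a\in\cA}\ \frac{\Delta_\theta(a)+\Delta_{\theta'}(a)}{1/n+I_a(\theta,\theta')}.
\]
\end{defi}

A player who knows that the parameter is either $\theta$ or $\theta'$ can repeat an action until it separates them or until the budget is spent. The ratio above is the order of the resulting regret. We show that no environment is much harder than the worst such pair, even if it changes the parameter at every round.

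\subsection{Related work}

Games with finitely many actions and outcomes were classified in a series of works, see \cite{Bartok,Cleaning}. Stochastic linear games go back to \cite{Lin}. Kirschner, Lattimore and Krause \cite{KLK20,KLK23} proved that the same four classes arise for finite action sets, up to logarithmic factors. For compact action sets they gave upper bounds under observability conditions, and showed that positive curvature yields the rate $\tilde O(T^{1/2})$ in every globally observable game, but they left the classification open. The adversarial analysis of Di Gennaro, Eldowa and Cesa-Bianchi \cite{DEC25} also assumes finitely many actions. With full information, curvature is known to give rates below $T^{1/2}$ \cite{AABR,Huang,Kerdreux}.

Lattimore \cite{Lat22} treated finitely many actions and infinitely many outcomes. He showed that an information ratio determines the exponent of the regret, that stochastic environments attain this exponent, and that every exponent in $[1/2,1]$ occurs. His bounds depend on the number of actions, and he points to large action sets as a remaining difficulty. The decision-estimation coefficient gives general bounds through a min-max problem over distributions on actions \cite{FKQR,FGH,FRSS}. The lower bounds in these three papers assume that rewards are observed, and extensions to hidden rewards appear in \cite{FFGR,CR}. The upper and lower bounds of this theory are separated by an estimation term, typically $d\log T$ in our setting. To our knowledge, they have not led to a description of the possible rates.

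Several of our tools come from earlier work. Besides \cite{GCG}, designs weighted by gaps are used in \cite{WKJ,Zhu}, the latter together with barycentric spanners \cite{AK}. The Bayesian approach to adversarial regret follows \cite{BDKP,LS19,RVR}. The sufficiency of two-point bounds on convex classes is a classical theme in functional estimation \cite{DL}. A pairwise criterion leading to rational regret exponents was recently obtained for adaptive control in \cite{Liu26}.

\subsection{Contribution and outline}

We prove that every game, in either feedback model, satisfies for $T\ge2$
\[
\kappa(T)/8\le\Rs\le\Ra\le Cd^9\log^6(T)\,(1+\kappa(T)).
\]
The constant $C$ is numerical, and no assumption of smoothness or observability is needed. For linear games with $\Theta=-\Theta$, which include the setting of \cite{KLK20}, we prove the sharper bound $\Rs\le Cd\,\kappa(T)$. We then describe the possible behaviors of $\kappa$, which yields the classification.

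Section \ref{sec:algo} presents the \textsc{Gap-Weighted Localization} algorithm, and Section \ref{sec:sto} bounds its regret. Section \ref{sec:adv} deals with general parameter sets and adversarial environments. Section \ref{sec:lower} contains the lower bound and the classification. All proofs are in the Appendix.

\subsection{Notations and additional assumptions}

We assume that $|\phi_a^\top\theta|\le1$ on $\cA\times\Theta$ and, in linear games, that $\|M_a\theta\|\le1$. A linear game is \emph{symmetric} if $\Theta=-\Theta$. The maps $h$ and $\theta\mapsto\Delta_\theta(a)$ are defined on all of $\R^d$, where they are convex and positively homogeneous. In both models, $I_a$ is jointly convex and $\sqrt{I_a}$ satisfies the triangle inequality. We write $\|v\|_V^2=v^\top Vv$, and $\cF_t$ is the history after round $t$. The letter $C$ denotes numerical constants, and $C_G$ denotes constants that may depend on the game. We write $f\asymp g$ if $f/C_G\le g\le C_Gf$ for all $T\ge1$.

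\section{Gap-Weighted Localization algorithm}\label{sec:algo}

In this section the game is symmetric and the environment is stochastic. We assume that $\kappa>0$, since otherwise some action is always optimal (Lemma \ref{lem:prop}). The algorithm never discards an action. It maintains a shrinking set of parameters, any of which gives all the gaps up to a factor $2$ and a small additive error.

\subsection{Optimal design for gap estimation}

\paragraph{Gap-weighted design} We apply the rescaling of \cite{GCG} to the G-optimal design, so that a single experiment serves all directions.

\begin{lem}\label{lem:design}
Let $\cA'\subset\cA$ be compact and non-empty, and let $w$ be continuous and positive on $\cA'$. There is a probability $\pi$, supported on at most $d^2$ actions of $\cA'$, such that for all $a\in\cA'$ and $v\in\R^d$,
\[
\frac{\|M_av\|^2}{w(a)}\le d\sum_b\pi(b)\frac{\|M_bv\|^2}{w(b)}.
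\]
\end{lem}

\paragraph{From signals to gaps} The next lemma states how accurately the signals must be known. The error allowed on the signal of an action grows with its gap, which matches what Lemma \ref{lem:design} provides.

\begin{lem}\label{lem:gaps}
Consider a symmetric game. Let $n>0$, $\epsilon=\kappa(n)/n$, and let $\theta,\theta^*\in\Theta$ satisfy
\begin{equation}\label{eq:acc}
2\kappa(n)\|M_a(\theta-\theta^*)\|^2\le\Delta_{\theta^*}(a)+\epsilon\qquad\text{for all }a\in\cA.
\end{equation}
Then $\Delta_\theta(a)\le2\Delta_{\theta^*}(a)+7\epsilon$ and $\Delta_{\theta^*}(a)\le2\Delta_\theta(a)+7\epsilon$ for all $a\in\cA$.
\end{lem}

\subsection{Outline of the Gap-Weighted Localization algorithm}

Let $L$ be the smallest positive integer such that $4^{-L}T/d^2\le1/8$. For $0\le l\le L$, set
\[
n_l=4^{l-L}T/d^2,\qquad\kappa_l=\kappa(n_l),\qquad\epsilon_l=\kappa_l/n_l,\qquad r_l=4(d+L-l).
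\]
Phase $l$ of Algorithm \ref{alg} uses the gaps estimated at the previous phase as weights, and aims at \eqref{eq:acc} with $n=n_l$. The sets $\Theta_l$ are nested, so a failed phase cannot undo the accuracy already reached. Late failures are therefore cheap, which allows a radius $r_l$ without any factor $\log T$ in the last phases.

\begin{algorithm}[h]
\caption{\textsc{Gap-Weighted Localization} (stopped as soon as $T$ rounds are played)}\label{alg}
\begin{algorithmic}[1]
\State $\Theta_0\gets\Theta$, \ $\hat\theta_0\gets0$
\For{$l=1,\dots,L$}
\State $w_l\gets\Delta_{\hat\theta_{l-1}}+\epsilon_l$, \ $\cA_l\gets\{a:w_l(a)\le120\kappa_l\}$
\State Let $\pi_l$ be given by Lemma \ref{lem:design} for $(\cA_l,w_l)$, with $\pi_l=0$ if $\cA_l$ is empty
\State Play each action $b$ exactly $N_l(b)=\lceil120\,r_ld\kappa_l\,\pi_l(b)/w_l(b)\rceil$ times
\State $V_l\gets\sum_bN_l(b)M_b^\top M_b$, \ $\tilde\theta_l\gets$ least squares estimator from the data of this phase
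\State $\Theta_l\gets\{\theta\in\Theta_{l-1}:\|\theta-\tilde\theta_l\|_{V_l}^2\le r_l\}$ if this set is non-empty, and $\Theta_l\gets\Theta_{l-1}$ otherwise
\State Choose any $\hat\theta_l\in\Theta_l$
\EndFor
\State Play an optimal action for $\hat\theta_L$ in the remaining rounds
\end{algorithmic}
\end{algorithm}

\section{Upper bound on the worst-case regret of \textsc{Gap-Weighted Localization}}\label{sec:sto}

\begin{thm}\label{thm:sto}
For every symmetric game, every $T\ge1$ and every $\theta^*\in\Theta$, Algorithm \ref{alg} satisfies
\[
R_T\le Cd^2\,\kappa(T/d^2)\le Cd\,\kappa(T).
\]
\end{thm}

The factor $d$ cannot be improved. Consider a linear bandit, that is, $M_a=\phi_a^\top$. Let $a$ and $a'$ be optimal for $\theta$ and $\theta'$, and let $x$ be the larger of $|\phi_a^\top(\theta-\theta')|$ and $|\phi_{a'}^\top(\theta-\theta')|$. Both actions have a sum of gaps at most $2x$, and one of them has information $x^2$. Since $2x/(1/T+x^2)\le\sqrt T$, we get $\kappa(T)\le\sqrt T$. On the other hand, when the features and the parameters range over the Euclidean unit ball and $T\ge d^2$, the minimax regret is at least $d\sqrt T/(16\sqrt3)$ \cite[Theorem 24.2]{Book}.

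\section{Upper bound on the adversarial regret}\label{sec:adv}

\begin{thm}\label{thm:adv}
For every linear or finite-outcome game and every $T\ge2$,
\[
\Ra\le Cd^9\log^6(T)\,(1+\kappa(T)).
\]
\end{thm}

The bound depends neither on the number of actions nor on the number of signals. Its proof goes through the minimax theorem, so it does not provide an explicit strategy, and we have not optimized the exponents. Some logarithmic factor is necessary: for the square loss with full information, $\kappa$ is bounded while the minimax regret is of order $\log T$ \cite{AABR}.

Without symmetry, we can no longer reflect one parameter through another, as in the proof of Lemma \ref{lem:gaps}. The following lemma replaces this step. It shows that two well-chosen points of a convex set control the gaps of all actions on the whole set.

\begin{lem}\label{lem:pair}
Every non-empty compact convex set $K\subset\R^d$ contains points $\theta,\theta'$ such that
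\[
\max_{\zeta\in K}\Delta_\zeta(a)\le d(d+1)\big(\Delta_\theta(a)+\Delta_{\theta'}(a)\big)\qquad\text{for all }a\in\cA.
\]
\end{lem}

To handle a moving parameter, we weight the design by the \emph{cumulative} gaps. These weights increase with time, so that the information collected in the past is always sufficient for the current weights. Averaging over time then reduces the problem to pairs of fixed parameters. The strategy is described in Appendix \ref{app:strategy}.

\section{Lower bound and classification}\label{sec:lower}

\subsection{Lower bound on the worst-case regret}

\begin{thm}\label{thm:lower}
For every linear or finite-outcome game and every $T\ge1$, we have $\Rs\ge\kappa(T)/8$.
\end{thm}

Together with Theorem \ref{thm:adv}, this shows that adversarial environments are never harder than stochastic ones by more than a factor polynomial in $d$ and $\log T$, up to an additive term of the same form.

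\subsection{Classification of games}

\begin{defi}
A game is \emph{trivial} if some action is optimal for all $\theta\in\Theta$. It is \emph{hopeless} if there are $\theta,\theta'\in\Theta$ with no common optimal action such that $M_a\theta=M_a\theta'$ for all $a$. Otherwise it is \emph{learnable}.
\end{defi}

Trivial games have zero regret. In a hopeless game $\kappa(T)\asymp T$, so the regret is linear. The next two theorems describe the learnable games.

\begin{thm}\label{thm:class}
The following statements hold in each of the two feedback models.
\begin{enumerate}
\item[(i)] Every learnable game satisfies $0<\kappa(1)\le\kappa(T)\le C_GT^{2/3}$ for $T\ge1$.
\item[(ii)] For every $\rho\in[0,2/3]$, some game with $d=2$ satisfies $\kappa(T)\asymp T^\rho$.
\item[(iii)] If the game is learnable and $\cA$ and $\Theta$ are semialgebraic, then $\kappa(T)\asymp T^\rho$ for a rational $\rho$. This exponent is computable if the defining polynomials have rational coefficients.
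\end{enumerate}
\end{thm}

Hence no game has an exponent in $(2/3,1)$, in contrast with games having infinitely many outcomes \cite{Lat22}. For symmetric games, Theorem \ref{thm:sto} has no logarithmic factor, and we can list the rates themselves.

\begin{thm}\label{thm:spectrum}
Every learnable symmetric game satisfies $\Rs\asymp f(T)$ for some $f:[1,\infty)\to(0,\infty)$ such that
\begin{equation}\label{eq:f}
f(T)/T^{1/2}\text{ is non-decreasing}\qquad\text{and}\qquad f(T)/T^{2/3}\text{ is non-increasing}.
\end{equation}
Conversely, for every such $f$, there is a linear game on the unit disc of $\R^2$ such that $\Rs\asymp f(T)$.
\end{thm}

For example, $T^{3/5}$ and $\sqrt{T\log(e^3T)}$ are minimax rates, and so are functions whose exponent oscillates forever between $1/2$ and $2/3$. The rate $T^{2/3}\log^{1/3}T$ is impossible for a stochastic symmetric game.

\section{Conclusion}

We have shown that the difficulty of a partial monitoring game with any compact action set is governed by a pair of parameters, and we have deduced which rates can occur. The upper bounds rest on designs in which the information of each action is divided by its gap. Two questions remain open: the optimal powers of $d$ and $\log T$ in Theorem \ref{thm:adv}, and the existence of an efficient strategy achieving this bound.

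\begin{thebibliography}{99}\small
\bibitem{AABR} J. Abernethy, A. Agarwal, P. Bartlett and A. Rakhlin. A stochastic view of optimal regret through minimax duality. COLT, 2009.
\bibitem{AK} B. Awerbuch and R. Kleinberg. Online linear optimization and adaptive routing. J. Comput. Syst. Sci., 2008.
\bibitem{Bartok} G. Bart\'ok, D. P. Foster, D. P\'al, A. Rakhlin and Cs. Szepesv\'ari. Partial monitoring: classification, regret bounds, and algorithms. Math. Oper. Res., 2014.
\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.
\bibitem{BF} T. Bonnesen and W. Fenchel. \emph{Theory of Convex Bodies}. BCS Associates, 1987.
\bibitem{BDKP} S. Bubeck, O. Dekel, T. Koren and Y. Peres. Bandit convex optimization: $\sqrt T$ regret in one dimension. COLT, 2015.
\bibitem{CR} F. Chen and A. Rakhlin. Decision making in changing environments: robustness, query-based learning, and differential privacy. COLT, 2025.
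\bibitem{DEC25} F. Di Gennaro, K. Eldowa and N. Cesa-Bianchi. Instance-dependent regret bounds for nonstochastic linear partial monitoring. arXiv:2510.19158, 2025.
\bibitem{DL} D. Donoho and R. Liu. Geometrizing rates of convergence, II. Ann. Statist., 1991.
\bibitem{Elfving} G. Elfving. Optimum allocation in linear regression theory. Ann. Math. Statist., 1952.
\bibitem{FFGR} D. P. Foster, D. J. Foster, N. Golowich and A. Rakhlin. On the complexity of multi-agent decision making: from learning in games to partial monitoring. COLT, 2023.
\bibitem{FGH} D. J. Foster, N. Golowich and Y. Han. Tight guarantees for interactive decision making with the decision-estimation coefficient. COLT, 2023.
\bibitem{FKQR} D. J. Foster, S. Kakade, J. Qian and A. Rakhlin. The statistical complexity of interactive decision making. arXiv:2112.13487, 2021.
\bibitem{FRSS} D. J. Foster, A. Rakhlin, A. Sekhari and K. Sridharan. On the complexity of adversarial decision making. NeurIPS, 2022.
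\bibitem{GCG} S. Gaucher, A. Carpentier and C. Giraud. The price of unfairness in linear bandits with biased feedback. arXiv:2203.09784, 2022.
\bibitem{Huang} R. Huang, T. Lattimore, A. Gy\"orgy and Cs. Szepesv\'ari. Following the leader and fast rates in online linear prediction: curved constraint sets and other regularities. JMLR, 2017.
\bibitem{Kerdreux} T. Kerdreux, A. d'Aspremont and S. Pokutta. Projection-free optimization on uniformly convex sets. AISTATS, 2021.
\bibitem{KLK20} J. Kirschner, T. Lattimore and A. Krause. Information directed sampling for linear partial monitoring. COLT, 2020.
\bibitem{KLK23} J. Kirschner, T. Lattimore and A. Krause. Linear partial monitoring for sequential decision making: algorithms, regret bounds and applications. JMLR, 2023.
\bibitem{Lat22} T. Lattimore. Minimax regret for partial monitoring: infinite outcomes and Rustichini's regret. COLT, 2022.
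\bibitem{Cleaning} T. Lattimore and Cs. Szepesv\'ari. Cleaning up the neighborhood: a full classification for adversarial partial monitoring. ALT, 2019.
\bibitem{LS19} T. Lattimore and Cs. Szepesv\'ari. An information-theoretic approach to minimax regret in partial monitoring. COLT, 2019.
\bibitem{Book} T. Lattimore and Cs. Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.
\bibitem{Lin} T. Lin, B. Abrahao, R. Kleinberg, J. Lui and W. Chen. Combinatorial partial monitoring game with linear feedback and its applications. ICML, 2014.
\bibitem{LCSJ} Q. Liu, A. Chung, Cs. Szepesv\'ari and C. Jin. When is partially observable reinforcement learning not scary? COLT, 2022.
\bibitem{Liu26} Z. Liu. Minimax regret rates for adaptive LQG control on fixed parameter sets. arXiv:2611.01739, 2026.
\bibitem{RVR} D. Russo and B. Van Roy. An information-theoretic analysis of Thompson sampling. JMLR, 2016.
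\bibitem{Rus} A. Rustichini. Minimizing regret: the general case. Games Econ. Behav., 1999.
\bibitem{WKJ} A. Wagenmaker, J. Katz-Samuels and K. Jamieson. Experimental design for regret minimization in linear bandits. AISTATS, 2021.
\bibitem{Zhu} Y. Zhu, D. J. Foster, J. Langford and P. Mineiro. Contextual bandits with large action spaces: made practical. ICML, 2022.
\end{thebibliography}

\appendix
\section*{Appendix}

Appendix \ref{app:geometry} states four geometric lemmas. Appendix \ref{app:strategy} describes the strategy behind Theorem \ref{thm:adv}. Appendix \ref{app:proofs} proves the theorems, and then the lemmas. Throughout, $\Lambda=\log(1+4T)$.

\section{On the geometry of gap estimation}\label{app:geometry}

\subsection{Properties of the two-point price}

\begin{lem}\label{lem:prop}
The function $\kappa(n)$ is non-decreasing, and $\kappa(n)/n$ is non-increasing. In a symmetric game, $\kappa(n)/\sqrt n$ is non-decreasing. Moreover, $\kappa(n)=0$ if and only if the game is trivial.
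\end{lem}

Let $E$ be the span of $\Theta-\Theta$, and let $\cN=\{v\in E:M_av=0\text{ for all }a\}$ be the space of unobserved directions.

\begin{lem}\label{lem:null}
Assume that the game is not hopeless. If $a$ and $a'$ are optimal at two points of the relative interior of $\Theta$, then $(\phi_a-\phi_{a'})^\top v=0$ for all $v\in\cN$.
\end{lem}

\subsection{Designs with cumulative weights}

The next lemma is a version of Lemma \ref{lem:design} that covers both feedback models.

\begin{lem}\label{lem:spanner}
Let $\cA$ be finite, $T\ge2$, $\bt\in\Theta$, and $w:\cA\to[\Gamma,\infty)$ with $\Gamma>0$. There is a non-empty set $\cB$ of at most $3d\Lambda$ actions such that for all $a\in\cA$ and $\theta\in\Theta$,
\[
\frac{I_a(\bt,\theta)}{w(a)}\le\frac1{T\Gamma}+16d^2\max_{b\in\cB}\frac{I_b(\bt,\theta)}{w(b)}.
\]
\end{lem}

We also need an $\ell_1$ analogue of the elliptical potential lemma. Bounds of this type are known \cite{LCSJ}, and we include a short proof.

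\begin{lem}\label{lem:potential}
Let $u_t,e_t\in\R^k$ for $t\le T$, and let $A,B>0$. If $\sum_{s\le t}|u_t^\top e_s|\le A$ and $\sum_{s\le T}|u_t^\top e_s|\le B$ for all $t$, then $\sum_{t\le T}|u_t^\top e_t|\le3kA\log(1+B/A)$.
\end{lem}

\section{Detailed strategy for adversarial environments}\label{app:strategy}

The strategy is defined for a finite action set, a parameter $\Gamma\ge1$, and a known prior with finite support on sequences $(\theta_1,\dots,\theta_T)$. At round $t$, it proceeds as follows.
\begin{enumerate}
\item Compute $\bt_t=\E[\theta_t\mid\cF_{t-1}]$ and the weights $w_t(a)=\Gamma+\sum_{s\le t}\Delta_{\bt_s}(a)$.
\item Let $\cB_t$ be the first set, in a fixed ordering, that satisfies Lemma \ref{lem:spanner} for $(\bt_t,w_t)$.
\item Play each $b\in\cB_t$ with probability $\Gamma/(|\cB_t|w_t(b))$. With the remaining probability, play an optimal action for $\bt_t$.
\end{enumerate}
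These probabilities sum to at most one because $w_t\ge\Gamma$. We denote by $p_t$ the law of $a_t$ given $\cF_{t-1}$.

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:sto}}

Write $\Delta=\Delta_{\theta^*}$. By Lemma \ref{lem:prop}, we have $2\kappa_{l-1}\le\kappa_l$ and $\epsilon_l\le\epsilon_{l-1}\le2\epsilon_l$. For the analysis, we let all $L$ phases run to completion, and count the regret of the first $T$ rounds only.

Say that phase $l$ succeeds if $\|\tilde\theta_l-\theta^*\|_{V_l}^2\le r_l$. Given the previous phases, the left side is a chi-square variable with at most $d$ degrees of freedom. Hence phase $l$ fails with probability at most $2^{d/2}e^{-r_l/4}\le e^{-(L-l)}$. Let $j\in\{0,\dots,L\}$ be the number of phases before the first failure, with $j=L$ if there is none. Since $\epsilon_{l-1}\le2^{L-l+1}\epsilon_L$,
\begin{equation}\label{eq:epsj}
\E[\epsilon_j]\le\epsilon_L\Big(1+2\sum_{i\ge0}(2/e)^i\Big)\le9\epsilon_L.
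\end{equation}

\paragraph{Accuracy of the sets $\Theta_l$} We show by induction on $l\le j$ that $\theta^*\in\Theta_l$, and that every $\theta\in\Theta_l$ satisfies \eqref{eq:acc} with $n=n_l$. For $l=0$, this follows from $\|M_a(\theta-\theta^*)\|^2\le4$ and $n_0\le1/8$.

Let $1\le l\le j$. The success of phase $l$ gives $\theta^*\in\Theta_l$. For $\theta\in\Theta_l$, the vector $v=\theta-\theta^*$ thus satisfies $\|v\|_{V_l}^2\le4r_l$. If $a\in\cA_l$, Lemma \ref{lem:design} gives
\[
\kappa_l\|M_av\|^2\le\frac{w_l(a)\|v\|_{V_l}^2}{120r_l}\le\frac{w_l(a)}{30}.
\]
If $a\notin\cA_l$, then $\kappa_l\|M_av\|^2\le4\kappa_l\le w_l(a)/30$ as well. By the induction hypothesis and Lemma \ref{lem:gaps}, $w_l\le2\Delta+7\epsilon_{l-1}+\epsilon_l\le15(\Delta+\epsilon_l)$. This proves \eqref{eq:acc}.

\paragraph{Bound on the regret} The sets are nested, so $\hat\theta_{l-1}\in\Theta_{\min(j,l-1)}$. By Lemma \ref{lem:gaps}, every action $b$ satisfies
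\[
\Delta(b)\le2\Delta_{\hat\theta_{l-1}}(b)+7\epsilon_{l-1}+7\epsilon_j\le14w_l(b)+7\epsilon_j.
\]
In the same way, the action played after phase $L$ has gap at most $7\epsilon_j$. The design $\pi_l$ charges at most $d^2$ actions, each of weight at most $120\kappa_l$, so $\sum_bN_l(b)w_l(b)\le120(r_ld+d^2)\kappa_l$. Using \eqref{eq:epsj}, $\kappa_l\le2^{l-L}\kappa_L$ and $T\epsilon_L=d^2\kappa_L$, we obtain
\[
R_T\le1680\sum_{l=1}^L(r_ld+d^2)2^{l-L}\kappa_L+63d^2\kappa_L\le Cd^2\kappa_L.
\]
Finally, $\kappa_L=\kappa(T/d^2)\le\kappa(T)/d$ by Lemma \ref{lem:prop}. \qed

\subsection{Proof of Theorem \ref{thm:adv}}

\paragraph{Reduction to a Bayesian problem} The ratio defining $\kappa(T)$ is uniformly continuous in $(\theta,\theta',a)$. So there is a finite subset of $\cA$ that approximates every action within $1/T$ in reward and within $1$ in this ratio, uniformly over the parameters. Restricting the game to this subset changes the regret by at most $1$ and can only decrease the gaps. From now on $\cA$ is finite, and its two-point price at $T$ is at most $\bar\kappa=1+\kappa(T)$.

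For a finite family of sequences, the vectors of regrets achieved by randomized strategies form a convex set. By the minimax theorem, the minimax regret over this family equals the largest Bayesian regret. Moreover, the regret is uniformly continuous in $(\theta_1,\dots,\theta_T)$, uniformly over strategies, because the law of the history is so in total variation. It is therefore enough to bound the Bayesian regret for an arbitrary prior with finite support. We use the strategy of Appendix \ref{app:strategy}, with
\[
\Gamma=10^8d^8\Lambda^5\bar\kappa,\qquad\text{and we set}\qquad\lambda=1200\,d^4\Lambda^2/\Gamma.
\]

Choose a $1/T$-net of $\cA$ for the seminorm $\max_{\theta\in\Theta}|\phi^\top\theta|$, of size $k\le(1+2T)^d$. Let $a^*$ be the best action of the net for the random sequence. Comparing with $a^*$ instead of the best action costs at most $1$. Define
\[
\vartheta_t=\E[\theta_t\mid\cF_{t-1},a^*]\in\Theta,\qquad e_t=\vartheta_t-\bt_t.
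\]
Let $(x_t)$ be any sequence of actions such that $x_t$ is $\cF_{t-1}$-measurable. Then $\E[\phi_{x_t}^\top e_t]=0$. Since $a_t$ is independent of the sequence given $\cF_{t-1}$,
\begin{equation}\label{eq:dec}
\E\sum_t(\phi_{a^*}-\phi_{a_t})^\top\theta_t=\E\sum_t\Delta_{\bt_t}(a_t)+\E[X],\qquad X=\sum_t\big(\phi_{a^*}^\top\vartheta_t-h(\bt_t)-\phi_{x_t}^\top e_t\big).
\end{equation}

\paragraph{Bound on the cost of exploration} Let $b_t$ maximize $\Delta_{\bt_t}(b)/w_t(b)$. The expectation of $\Delta_{\bt_t}(a_t)$ given $\cF_{t-1}$ is at most $\Gamma\Delta_{\bt_t}(b_t)/w_t(b_t)$. The scalar product of the vectors $(-\phi_{b_t},1)/w_t(b_t)$ and $(\bt_s,h(\bt_s))$ of $\R^{d+1}$ equals $\Delta_{\bt_s}(b_t)/w_t(b_t)$. Lemma \ref{lem:potential} applies to these vectors with $A=1$ and $B=2T$, and gives
\begin{equation}\label{eq:cost}
\E\sum_t\Delta_{\bt_t}(a_t)\le6d\Lambda\Gamma.
\end{equation}

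\paragraph{Bound on the information} Let $q_{t,a}$ be the density of $y_t$ given $\cF_{t-1}$ and $a_t=a$, and let $q^*_{t,a}$ be its density when $a^*$ is also given. Set
\[
H_{t,a}^2=\int\big(\sqrt{q_{t,a}}-\sqrt{q^*_{t,a}}\big)^2,\qquad\mathcal H=\sum_t\sum_ap_t(a)H_{t,a}^2.
\]
In finite-outcome games, $I_a(\bt_t,\vartheta_t)=H_{t,a}^2$. In linear games, the two densities have means $M_a\bt_t$ and $M_a\vartheta_t$, and $(u^\top y)^2$ has expectation at most $2$ under each of them for any unit vector $u$. The Cauchy--Schwarz inequality gives
\[
(u^\top M_ae_t)^2\le H_{t,a}^2\int(u^\top y)^2\big(\sqrt{q_{t,a}}+\sqrt{q^*_{t,a}}\big)^2\le8H_{t,a}^2.
\]
In both cases, $I_a(\bt_t,\vartheta_t)\le8H_{t,a}^2$.

Given $a^*=x$ and $\cF_{t-1}$, the variable $(q_{t,a_t}(y_t)/q^*_{t,a_t}(y_t))^{1/2}$ has mean $1-\frac12\sum_ap_t(a)H_{t,a}^2$. Hence
\[
\E\Big[e^{\mathcal H/2}\prod_t\big(q_{t,a_t}(y_t)/q^*_{t,a_t}(y_t)\big)^{1/2}\ \Big|\ a^*=x\Big]\le1.
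\]
By Bayes' formula, the product of the ratios equals $\PP(a^*=x)/\PP(a^*=x\mid\cF_T)$, which is at least $\PP(a^*=x)$. It follows that $\E[e^{\mathcal H/2}]\le\sum_x\sqrt{\PP(a^*=x)}\le\sqrt k$. Since $\log k+2\log T\le3d\Lambda$, the event $\mathcal G=\{\mathcal H\le3d\Lambda\}$ has probability at least $1-1/T$.

By Lemma \ref{lem:spanner} and the definition of $p_s$, for every action $a$,
\[
\frac{I_a(\bt_s,\vartheta_s)}{w_s(a)}\le\frac1{T\Gamma}+\frac{48d^3\Lambda}{\Gamma}\cdot8\sum_bp_s(b)H_{s,b}^2.
\]
We sum over $s\le t$ and use $w_s\le w_t$. On $\mathcal G$, this gives
\begin{equation}\label{eq:info}
\sum_{s\le t}I_a(\bt_s,\vartheta_s)\le\lambda w_t(a)\qquad\text{for all }a\in\cA\text{ and }t\le T.
\end{equation}

\paragraph{Choice of the actions $x_t$} Let $S_t=\sum_{s\le t}\bt_s$ and $U_t=S_T-S_t$, and define
\[
K_t=\Big\{\sum_{s\le t}\zeta_s\ :\ \zeta_1,\dots,\zeta_t\in\Theta,\ \ \sum_{s\le t}I_a(\bt_s,\zeta_s)\le\lambda w_t(a)\text{ for all }a\Big\}.
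\]
This set is compact and convex, and it contains $S_t$. Appending the terms $\bt_s$ for $s>t$ shows that $K_t+U_t\subset K_T$. Let $x_t$ be the first action, in a fixed ordering, that minimizes $\max_{z\in K_t}\Delta_z(a)$. It depends only on $\bt_1,\dots,\bt_t$, so it is $\cF_{t-1}$-measurable.

The next two facts hold for every realization. They involve the quantities
\[
\Omega=\min_aw_T(a)\ge\Gamma,\qquad\eta=20d^2\bar\kappa\lambda\Omega,\qquad\alpha=\frac1{12d\Lambda},\qquad J=\Big\lceil\frac{\log(2T)}{\log(1+\alpha)}\Big\rceil\le25d\Lambda^2.
\]
Our choice of $\Gamma$ ensures that $\lambda\Omega\ge1$, $\eta\ge1$, $d^2\bar\kappa\lambda\le1/16$ and $7J\eta\le\alpha\Omega$.

\medskip\noindent\textbf{Fact 1.} \emph{For all $t\le T$ and $c\in[0,1]$, some action has gap at most $\eta$ on all of $K_t+cU_t$.}

\smallskip
Let $n=t+c(T-t)$ and $K=(K_t+cU_t)/n$, which is a convex subset of $\Theta$. Let $z_0=S_t+cU_t$. By joint convexity, $nI_a(z_0/n,\theta)\le\lambda w_t(a)$ for all $\theta\in K$ and all $a$. Hence $nI_a(\theta,\theta')\le4\lambda w_t(a)$ for all $\theta,\theta'\in K$. Take the pair given by Lemma \ref{lem:pair} for $K$, and an action $a$ that minimizes the two-point ratio for this pair. By homogeneity, the largest gap $r$ of $a$ on $K_t+cU_t$ satisfies
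\[
r\le2d^2\bar\kappa\big(1+4\lambda w_t(a)\big).
\]
The function $w=w_t+c(w_T-w_t)$ lies between $w_t$ and $w_T$, and $b\mapsto w(b)+\phi_b^\top z_0$ is constant. Therefore
\[
w_t(a)\le w(a)=\min_bw(b)+\Delta_{z_0}(a)\le\Omega+r.
\]
We get $r\le2d^2\bar\kappa\lambda(5\Omega+4r)\le\eta/2+r/2$, which proves Fact 1.

In particular, $x_t$ has gap at most $\eta$ on $K_t$. We now show that $x_t$ and $x_T$ have almost the same slope along $K_t$.

\medskip\noindent\textbf{Fact 2.} \emph{Let $u_t=\phi_{x_T}-\phi_{x_t}$. For all $z,z'\in K_t$, we have $u_t^\top(z-z')\le2\alpha\Omega$.}

\smallskip
Let $c_i=(1+\alpha)^{i-J}$ for $0\le i\le J$, so that $c_0\le1/(2T)$ and $c_J=1$. There are actions $b_0=x_t,b_1,\dots,b_J=x_T$ such that $b_i$ has gap at most $2\eta$ on $K_t+c_iU_t$. For $0<i<J$ this is Fact 1, and for $i=J$ it follows from $K_t+U_t\subset K_T$. For $i=0$, subadditivity gives $\Delta_{z+c_0U_t}(x_t)\le\eta+2Tc_0\le2\eta$ for $z\in K_t$.

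Fix $i<J$ and let $u=\phi_{b_{i+1}}-\phi_{b_i}$. For all $z,z'\in K_t$,
\[
u^\top(z+c_iU_t)\le2\eta\qquad\text{and}\qquad u^\top(z'+c_{i+1}U_t)\ge-2\eta.
\]
We subtract these inequalities, and then use the first one again at $z=S_t$:
\[
u^\top(z-z')\le4\eta+\alpha c_i\,u^\top U_t\le6\eta-\alpha\,u^\top S_t.
\]
Summing over $i$ gives $u_t^\top(z-z')\le6J\eta-\alpha u_t^\top S_t$. Moreover,
\[
-u_t^\top S_t\le\Delta_{S_t}(x_T)\le w_t(x_T)\le w_T(x_T)=\Omega+\Delta_{S_T}(x_T)\le\Omega+\eta.
\]
Thus $u_t^\top(z-z')\le7J\eta+\alpha\Omega\le2\alpha\Omega$, which proves Fact 2.

\paragraph{Bound on $X$} We work on $\mathcal G$. By \eqref{eq:info}, $S_t+\sum_{s\in Q}e_s\in K_t$ for every $Q\subset\{1,\dots,t\}$. Apply Fact 2 to the points given by $Q=\{s\le t:u_t^\top e_s\ge0\}$ and by its complement. This yields $\sum_{s\le t}|u_t^\top e_s|\le2\alpha\Omega$. Lemma \ref{lem:potential}, with $A=2\alpha\Omega\ge1$ and $B=4T$, then gives
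\[
\sum_tu_t^\top e_t\le6d\Lambda\alpha\Omega=\Omega/2.
\]
Since $\sum_t\vartheta_t\in K_T$, and $\phi_{x_T}^\top S_T=\sum_th(\bt_t)+\Gamma-w_T(x_T)$,
\[
\sum_t\phi_{a^*}^\top\vartheta_t\le\eta+\phi_{x_T}^\top S_T+\phi_{x_T}^\top\sum_te_t\le\eta+\sum_th(\bt_t)+\Gamma-\Omega+\sum_t\phi_{x_t}^\top e_t+\Omega/2.
\]
As $\eta\le\Omega/2$, we have $X\le\Gamma$ on $\mathcal G$. Since $X\le4T$ always, $\E[X]\le\Gamma+4$. With \eqref{eq:dec}, \eqref{eq:cost} and the two discretizations, we conclude that $\Ra\le(6d\Lambda+1)\Gamma+6$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let $(\theta,\theta')$ attain $\kappa(T)$, and draw $\theta^*$ uniformly from this pair. Let $\pi_t$ be the posterior probability of the first point given $\cF_t$, and let $v_t=\pi_t(1-\pi_t)$. Denote by $p,p'$ the densities of $y_t$ under the two parameters when $a_t$ is played. Since $(\pi_t)$ is a martingale, the expectation of $v_{t-1}-v_t$ given $\cF_{t-1}$ and $a_t$ is the conditional variance of $\pi_t$, that is,
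\[
v_{t-1}^2\int\frac{(p-p')^2}{\pi_{t-1}p+(1-\pi_{t-1})p'}\le v_{t-1}\int\frac{(p-p')^2}{p+p'}\le2v_{t-1}\int(\sqrt p-\sqrt{p'})^2\le2v_{t-1}I_{a_t}(\theta,\theta').
\]
In linear games, the last step uses $\int(\sqrt p-\sqrt{p'})^2=2(1-e^{-I_{a_t}/8})$. The posterior expected gap of $a_t$ is at least
\[
v_{t-1}\big(\Delta_\theta(a_t)+\Delta_{\theta'}(a_t)\big)\ge\kappa(T)\,v_{t-1}\big(1/T+I_{a_t}(\theta,\theta')\big).
\]
We sum over $t$ and use $\E v_{t-1}\ge\E v_T$. The Bayesian regret is at least $\kappa(T)\big(\E v_T+(v_0-\E v_T)/2\big)$, and $v_0=1/4$. \qed

\subsection{Proof of Theorem \ref{thm:class}}

\paragraph{Proof of (i)} The first two inequalities follow from Lemma \ref{lem:prop}. Let $\theta,\theta'$ be in the relative interior of $\Theta$, with optimal actions $a,a'$, and let $\delta=\max_b\|M_b(\theta-\theta')\|$. The map $v\mapsto\max_b\|M_bv\|$ is a norm on $E/\cN$. By Lemma \ref{lem:null} and the compactness of $\cA$,
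\[
\Delta_\theta(a)+\Delta_{\theta'}(a)\le(\phi_{a'}-\phi_a)^\top(\theta'-\theta)\le C_G\delta.
\]
Moreover, in both models some action has information at least $\delta^2/4$, and its sum of gaps is at most $4$. The smallest ratio for this pair is thus at most $\min(C_GT\delta,16/\delta^2)\le C_GT^{2/3}$. By continuity, the bound extends to all pairs.

\paragraph{Proof of (ii)} Let $\Theta$ be the simplex of $\R^2$, parametrized by $s=\theta_1-\theta_2\in[-1,1]$. Fix $c\in\{0,1\}$ and $q\in[1,2]$, with conjugate exponent $p$. The action $(u,z)\in[-1,1]\times\{0,1\}$ has reward
\[
\tfrac14\big(us-|u|^p/p-cz\big),
\]
where the middle term is omitted if $q=1$. Its matrix is the identity if $z=1$, and has both columns equal to $(1,0)^\top$ if $z=0$. This defines a game in either model, with $h=|s|^q/(4q)$.

For a pair $(s,s')$ and a given $z$, the smallest sum of gaps is
\[
\frac{|s|^q+|s'|^q-2|(s+s')/2|^q}{4q}+\frac{cz}2.
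\]
The first term is at most $C|s-s'|^q$, and equals $|s|^q/(2q)$ when $s'=-s$. The information is $0$ if $z=0$. If $z=1$, it is at least $(s-s')^2/8$, and at most $2s^2$ when $s'=-s$. Therefore
\[
\kappa(T)\asymp\max_{0\le v\le1}\frac{v^q}{1/T+v^2}\asymp T^{1-q/2}\quad\text{if }c=0,\qquad
\kappa(T)\asymp\max_{0\le v\le1}\min\Big(Tv^q,\frac1{1/T+v^2}\Big)\asymp T^{2/(q+2)}\quad\text{if }c=1.
\]
These exponents cover $[0,1/2]$ and $[1/2,2/3]$.

\paragraph{Proof of (iii)} The graph of $\kappa$ is defined by a first-order formula over the reals, so it is semialgebraic by the Tarski--Seidenberg theorem. A positive semialgebraic function is equivalent at infinity to $cn^\rho$, with $c>0$ and $\rho$ rational \cite{BCR}. For a given rational $\rho$, the statement that $\kappa(n)/n^\rho$ is bounded away from $0$ and $\infty$ on $[1,\infty)$ is a first-order sentence. It is decidable when the coefficients are rational, so $\rho$ can be found by enumeration. \qed

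\subsection{Proof of Theorem \ref{thm:spectrum}}

By Theorems \ref{thm:sto} and \ref{thm:lower}, $\Rs\asymp\kappa(T)$ in every symmetric game. It remains to study $\kappa$.

\paragraph{Necessity of \eqref{eq:f}} Every action is optimal at $0$, which lies in the relative interior of $\Theta$. By Lemma \ref{lem:null}, the gaps and the signals depend on $\theta$ only through its class in $E/\cN$. We work in this space. The image of $\Theta$ is the unit ball of a norm $\|\cdot\|_\Theta$, and $\max_a\|M_av\|\ge\mu\|v\|_\Theta$ for some $\mu>0$. We claim that
\begin{equation}\label{eq:23}
\kappa(T)\le C_G(T/n)^{2/3}\kappa(n)\qquad\text{for }1\le n\le T.
\end{equation}
Let the pair $\theta\pm v$ attain $\kappa(T)$, let $I_a=4\|M_av\|^2$ be its information, and let $s=(T/n)^{1/3}$.

If $s\|v\|_\Theta>1$, the most informative action gives $\kappa(T)\le1/(\mu\|v\|_\Theta)^2\le s^2/\mu^2$. Since $\kappa(n)\ge\kappa(1)>0$, this implies \eqref{eq:23}.

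Otherwise, the points $(\theta\pm sv)/2$ belong to the unit ball. Write
\[
G_s(a)=\Delta_{\theta+sv}(a)+\Delta_{\theta-sv}(a)=g(s)+2\Delta_\theta(a),\qquad g(s)=h(\theta+sv)+h(\theta-sv)-2h(\theta).
\]
The function $g$ is convex with $g(0)=0$, and $g(1)=\min_aG_1(a)\ge\kappa(T)/T$. Hence $G_s(a)\ge s\kappa(T)/T$, and also $G_s(a)\ge G_1(a)\ge\kappa(T)I_a$. Averaging these two bounds gives
\[
G_s(a)\ge\frac{\kappa(T)}{2s^2}\Big(\frac1n+s^2I_a\Big).
\]
The pair $(\theta\pm sv)/2$ has sum of gaps $G_s(a)/2$ and information $s^2I_a/4$. So $\kappa(n)\ge\kappa(T)/(4s^2)$, which proves \eqref{eq:23}.

Now set $f(T)=\inf_{1\le n\le T}(T/n)^{2/3}\kappa(n)$. Then $f\asymp\kappa$ by \eqref{eq:23}, and $f(T)/T^{2/3}$ is non-increasing. Moreover, $f(T)/\sqrt T$ is the infimum of $(T/n)^{1/6}\kappa(n)/\sqrt n$. When $T$ increases to $T'$, the terms with $n\le T$ increase. By Lemma \ref{lem:prop}, the new terms are at least $\kappa(T)/\sqrt T\ge f(T)/\sqrt T$. Thus $f$ satisfies \eqref{eq:f}.

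\paragraph{Sufficiency of \eqref{eq:f}} We may assume that $f(1)=1$. Note that \eqref{eq:f} forces $f$ to be continuous. Let $c_n=f(n)/n$ and $i_n=n/f(n)^2$ for real $n\ge1$. Both are non-increasing and at most $1$, and $i_n/c_n$ is non-decreasing. We extend them to $n=\infty$ by continuity, so that $c_\infty=0$. Let $\Theta$ be the unit disc, and for $(\sigma,n)\in\{-1,1\}\times[1,\infty]$ define the action
\[
\phi=\tfrac12(\sigma,-c_n),\qquad M=\mathrm{diag}(\sqrt{i_n},1).
\]
Its gap is $\frac12\big(|\theta_1|-\sigma\theta_1+c_n\theta_2+\max(-\theta_2,0)\big)$.

For the pair $(\pm c_T/2,1/2)$, the sum of gaps is $(c_T+c_n)/2$ and the information is $i_nc_T^2$. The monotonicity properties give $i_n\le i_T(1+c_n/c_T)$, and we have $i_Tc_T^2=1/T$. Hence
\[
\kappa(T)\ge\min_n\frac{Tc_T(1+c_n/c_T)}{2(2+c_n/c_T)}\ge\frac{f(T)}4.
\]
Conversely, consider any pair $(\theta,\theta')$, and let $v=\theta-\theta'$. Take $\sigma$ such that $\sigma\theta_1=|\theta_1|$. Take $n=T$ if $\theta_2>0$, and $n=1$ otherwise. This action has gap at most $c_T/2$ at $\theta$, so its sum of gaps is at most $c_T+2\|v\|$. Its information is at least $i_T\|v\|^2$, and $1/T+i_T\|v\|^2\ge\max(1/T,2\|v\|/f(T))$. Therefore $\kappa(T)\le Tc_T+f(T)=2f(T)$. \qed

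\subsection{Auxiliary Lemmas}

\subsubsection{Proof of Lemma \ref{lem:design}}

We use the Kiefer--Wolfowitz theorem \cite[Theorem 21.1]{Book}, applied in the span of the set under consideration. It states that every non-empty compact set $\mathcal X\subset\R^d$ carries a probability $\pi$, with at most $d(d+1)/2$ atoms, such that $(x^\top v)^2\le d\sum_{x'}\pi(x')(x'^\top v)^2$ for all $x\in\mathcal X$ and $v\in\R^d$. Take
\[
\mathcal X=\big\{M_a^\top u/\sqrt{w(a)}:a\in\cA',\ \|u\|\le1\big\}.
\]
It remains to maximize the left side over $u$, and to bound $(u^\top M_bv)^2$ by $\|M_bv\|^2$ on the right side. \qed

\subsubsection{Proof of Lemma \ref{lem:gaps}}

Let $v=\theta-\theta^*$ and $g=h(\theta^*+2v)+h(\theta^*-2v)-2h(\theta^*)$. For every action $b$,
\begin{equation}\label{eq:mid}
\Delta_{\theta^*+2v}(b)+\Delta_{\theta^*-2v}(b)=g+2\Delta_{\theta^*}(b).
\end{equation}
By symmetry and convexity, the points $(\theta^*\pm2v)/5$ belong to $\Theta$. The definition of $\kappa(n)$ and \eqref{eq:acc} provide an action $a$ such that
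\[
g+2\Delta_{\theta^*}(a)\le5\epsilon+\tfrac{16}5\kappa(n)\|M_av\|^2\le5\epsilon+\tfrac85\big(\Delta_{\theta^*}(a)+\epsilon\big).
\]
Hence $g\le7\epsilon$. Now fix $b$ and let $F(s)=\Delta_{\theta^*+sv}(b)$. This function is convex and non-negative, and $F(\pm2)\le g+2F(0)$ by \eqref{eq:mid}. From $F(1)\le\frac12(F(0)+F(2))$ we get $F(1)\le\frac32F(0)+\frac g2$. From $F(0)\le\frac23F(1)+\frac13F(-2)$ we get $F(0)\le2F(1)+g$. \qed

\subsubsection{Proof of Lemma \ref{lem:pair}}

Let $c$ be the centroid of $K$ in its affine hull. By the Minkowski--Radon inequality \cite{BF}, $c-(\zeta-c)/d\in K$ for all $\zeta\in K$. Consequently, an affine function that is non-negative on $K$ is bounded on $K$ by $d+1$ times its value at $c$.

Let $a_0$ be optimal at $c$. Let $\theta$ maximize $\Delta_\zeta(a_0)$ over $\zeta\in K$, let $r$ be the maximum, and let $\theta'=c-(\theta-c)/d$. Fix an action $a$. The function $\ell(\zeta)=\Delta_\zeta(a)-\Delta_\zeta(a_0)$ is linear, with $\ell(c)\ge0$, and $0\le\Delta_\zeta(a)\le\ell(\zeta)+r$ on $K$. Therefore
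\[
\max_{\zeta\in K}\Delta_\zeta(a)\le(d+1)(\ell(c)+r).
\]
Finally, since $(d+1)c=\theta+d\theta'$,
\[
\ell(c)+r\le(d+1)\ell(c)+r=\ell(\theta)+r+d\,\ell(\theta')\le\Delta_\theta(a)+d\,\Delta_{\theta'}(a).\eqno\qed
\]

\subsubsection{Proof of Lemma \ref{lem:prop}}

The first two claims hold for each ratio. In a symmetric game, for $0<s\le1$, the ratio of $(s\theta,s\theta')$ at $n/s^2$ is $1/s$ times the ratio of $(\theta,\theta')$ at $n$. Hence $\kappa(n/s^2)\ge\kappa(n)/s$. If the game is trivial, then $\kappa(n)=0$. Conversely, if $\kappa(n)=0$, the pair given by Lemma \ref{lem:pair} for $K=\Theta$ has a common optimal action, whose gap then vanishes on $\Theta$. \qed

\subsubsection{Proof of Lemma \ref{lem:null}}

Let $\theta,\theta'$ be the two points. We rescale $v$ so that $\zeta\pm v\in\Theta$ for all $\zeta$ in the segment $[\theta,\theta']$. Since the game is not hopeless, $\zeta+v$ and $\zeta-v$ have a common optimal action, so $h(\zeta+v)+h(\zeta-v)=2h(\zeta)$. It follows that every action optimal at $\zeta$ is optimal at $\zeta\pm v$.

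Let $\zeta_i=\theta+\frac ik(\theta'-\theta)$, and let $b_i$ be optimal at $\zeta_i$, with $b_0=a$ and $b_k=a'$. The vector $u_i=\phi_{b_{i+1}}-\phi_{b_i}$ satisfies $u_i^\top(\zeta_i\pm v)\le0\le u_i^\top\zeta_{i+1}$. Thus
\[
|u_i^\top v|\le-u_i^\top\zeta_i\le u_i^\top(\theta'-\theta)/k.
\]
Summing over $i$ gives $|(\phi_{a'}-\phi_a)^\top v|\le4/k$, and $k$ is arbitrary. \qed

\subsubsection{Proof of Lemma \ref{lem:spanner}}

For $v\in\R^d$, let $\psi_a(v)=\|M_av\|^2$ in linear games. In finite-outcome games, with the convention $0/0=0$, let
\[
\psi_a(v)=\sum_y\frac{(M_av)_y^2}{(M_a\bt)_y+|(M_av)_y|}.
\]
In both cases $\psi_a$ is finite, convex and even, $\psi_a(0)=0$, and $\psi_a(dv)\le d^2\psi_a(v)$. For $p,q\ge0$, the quantity $(\sqrt p+\sqrt q)^2$ lies between $\frac12(p+|q-p|)$ and $4(p+|q-p|)$. Hence, for $\theta\in\Theta$ and $v=\theta-\bt$,
\[
\psi_a(v)/4\le I_a(\bt,\theta)\le2\psi_a(v)\qquad\text{and}\qquad\psi_a(v)\le4.
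\]

Fix a level $s>0$. The set $B_a=\{v:\psi_a(v)\le sw(a)\}$ is a closed, convex and symmetric neighborhood of $0$, so its polar $B_a^\circ$ is compact. In $\bigcup_aB_a^\circ$, choose a basis $(f_i)$ of its span with maximal volume, and actions $b_i$ such that $f_i\in B_{b_i}^\circ$. By Cramer's rule, every point of the union is a combination of the $f_i$ with coefficients in $[-1,1]$. If $v\notin B_a$, then $f^\top v>1$ for some $f\in B_a^\circ$. So $|f_i^\top v|>1/d$ for some $i$, which implies $dv\notin B_{b_i}$, and then $\psi_{b_i}(v)>sw(b_i)/d^2$.

Let $\cB$ gather these actions over the levels $s=2^j/(4T\Gamma)$, for $0\le j<\lceil\log_2(16T)\rceil\le3\Lambda$. If this set is empty, we add an arbitrary action. Let $v=\theta-\bt$. If $\psi_a(v)/w(a)\le1/(4T\Gamma)$, the claim holds. Otherwise, since $\psi_a(v)/w(a)\le4/\Gamma$, some level satisfies $s<\psi_a(v)/w(a)\le2s$. Then, for some $b\in\cB$,
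\[
\frac{I_a(\bt,\theta)}{w(a)}\le4s\le4d^2\frac{\psi_b(v)}{w(b)}\le16d^2\frac{I_b(\bt,\theta)}{w(b)}.\eqno\qed
\]

\subsubsection{Proof of Lemma \ref{lem:potential}}

We work in the span of the vectors $e_s$, which we may assume to be non-zero. For $0\le t\le T$, define the symmetric convex body
\[
Z_t=\sum_{s\le t}[-e_s,e_s]+\frac AB\sum_{s\le T}[-e_s,e_s],
\]
and let $\gamma_t$ be the norm of $e_t$ for the unit ball $Z_{t-1}$. We have $|u_t^\top z|\le2A$ on $Z_{t-1}$, so $\beta_t=|u_t^\top e_t|/A$ satisfies $\beta_t\le\min(1,2\gamma_t)$.

If $e_t\ne0$, every chord of $Z_{t-1}$ parallel to $e_t$ has length at most $2\|e_t\|/\gamma_t$, and adding $[-e_t,e_t]$ lengthens it by $2\|e_t\|$. Hence $\mathrm{vol}(Z_t)\ge(1+\gamma_t)\mathrm{vol}(Z_{t-1})$. Since $Z_T=(1+B/A)Z_0$, and $\log(1+\beta/2)\ge\beta/3$ on $[0,1]$,
\[
\frac13\sum_t\beta_t\le\sum_t\log(1+\gamma_t)\le k\log(1+B/A).\eqno\qed
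\]

\end{document}
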